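# Integrability and intersection theory of coloured topological recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\mathcal W(\mathfrak{gl}_r)$-constraints of a coloured spectral curve have one solution for each initial condition. We find all the solutions that are KP $\tau$-functions. There is at most one, and it exists exactly when the characteristic polynomial of the zero-mode shifts has an explicit factorization. We then prove that each of these $\tau$-functions is the descendant potential of a tautological cohomological field theory, with coefficients in $\mathbb C[[\hbar]]$ for general shifts. The theories come from a smooth curve and a monomial function on the symplectic plane. They include new families besides those with the potentials of Witten's $r$-spin class and of the classes $\Theta^{(r,s)}$. In genus zero we prove the converse: no other descendant potential satisfies the constraints.

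## 1. Introduction

### 1.1. Choosing the initial condition

Borot, Bouchard and Datta [BBD] attach a partial Airy ideal to every admissible coloured spectral curve. At a ramification point, the data are a map $x=z^r$, a form $\omega_{0,1}$ vanishing to order $s-1$, a partition $\nu$ of $r$, and shifts $T^{(i)}$ of the zero modes. The partition function depends on an arbitrary function of the spectator variables. They ask whether these partition functions are $\tau$-functions, whether they come from cohomological field theories (CohFTs), and whether the free energies are integrals over $\overline{\mathcal M}_{g,n}$.

All three answers are known to be positive for Witten's class [FSZ10] and for the Theta classes [CGG25, BCGS]. For $s=1$, integrability with arbitrary shifts is due to Yang and Zhou [YZ23]. Integrability of the Bouchard–Eynard recursion, which corresponds to canonical colours without shifts, is the subject of [Pre26]. The connections associated with shifted canonical colours are studied in [BBKN25]. These works start from a particular solution. Our aim is to classify all integrable solutions.

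We take one ramification point, and initial conditions that depend only on positive variables, as descendant potentials do. Set

$$\chi(\lambda)=\lambda^r+\sum_{i=1}^r(-1)^iT^{(i)}\lambda^{r-i},\qquad \Pi_d(\lambda)=\prod_{j=0}^{d-1}\Big(\lambda-\hbar\,\frac{2j+1-d}{2d}\Big).$$

We show that some initial condition gives a KP $\tau$-function if and only if

$$\chi(\lambda)=P(\lambda)^s\,\Pi_d(\lambda-c)^m,\qquad m\in\{1,s-1\},\tag{1.1}$$

for a polynomial $P$, a scalar $c$ and an integer $d\ge1$. This initial condition is then unique.

The reason is geometric. Integrability places the spectral curve, as a smooth curve, in a symplectic plane. The constraints then force $x=u^{b+d}v^b$ and $\omega_{0,1}=uv\,\mathrm dx/x$ in suitable coordinates on that plane, where $b=\deg P$. Moving the curve in the plane produces the CohFT.

### 1.2. Outline and main results

Section 2 describes integrable solutions by a pair of operators. It adapts the operators of Kac and Schwarz [KS91], the quasi-classical dressing of Takasaki and Takebe [TT95], and the determinantal loop equations of [BE09, BBE15].

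Section 3 proves the classification (**Theorem 3.2**). Corollary 3.3 decides which partitions $\nu$ carry a $\tau$-function. It also shows that, without shifts, the congruence $r\equiv\pm1\pmod s$ of [BBCCN24] is necessary for integrability, whatever the partition and the initial condition.

Section 4 constructs a CohFT for every integrable solution (**Theorem 4.1**). The case $d=1$ gives the enumerative interpretation asked for in [BBCCN24, BBKN25]. We extend Givental's formula across a discriminant by Hartogs' theorem, as Milanov did for singularities [Mil14]; see also [Jan18, GJ]. We also discard some critical points from the recursion, as in [ABDKS25].

Section 5 proves that the list of descendant potentials is complete in genus zero (**Theorem 5.1**). We do not prove this converse in higher genus. Section 6 contains examples.

**Notation.** We write $\Lambda=\mathbb C[[\hbar]]$, $\theta=e^{2\pi\mathrm i/r}$, $\partial_k=\partial/\partial t_k$, and

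$$\mathcal H=\mathbb C((z))[[\hbar]],\qquad \mathcal H_+=\mathbb C[[z,\hbar]],\qquad \mathcal H_-=z^{-1}\mathbb C[z^{-1}][[\hbar]].$$

## 2. Tau-functions with a genus expansion

### 2.1. The coloured constraints

Fix coprime integers $r\ge2$ and $s\ge1$. Let $x=z^r$ and $\omega_{0,1}=w(z)\,\mathrm dx/x$, where $w=\sum w_kz^k$ is holomorphic and vanishes to order exactly $s$. A colour is a partition $\nu$ of $r$ with at most $s$ parts, together with shifts $T^{(i)}\in\hbar\Lambda$ that vanish for $i>\nu_1-\nu_2$.

**Definition 2.1 (Partition functions).** A partition function is a series $Z=\exp\sum_{j\ge0}\hbar^jf_j$, where $f_j\in\mathbb C[t_1,t_2,\dots]$ has degree at most $j+2$ and no constant term. Its free energies are defined by

$$\log Z=\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\sum_{k_1,\dots,k_n}F_{g,n}[k_1,\dots,k_n]\,t_{k_1}\cdots t_{k_n}.$$

For $f\in\mathcal H$, put

$$J_f(z)=f(z)+\frac\hbar r\sum_{k\ge1}\big(kt_kz^k+z^{-k}\partial_k\big),\qquad H_f(\lambda;x)=\prod_{j=1}^r\big(\lambda-J_f(\theta^jz)\big).$$

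The product is defined by Wick's rule, with contraction $\hbar^2zz'/(r^2(z-z')^2)$.

**Definition 2.2 (Constraints).** Let $f=w+T^{(1)}/r$. The coloured constraints on $Z$ are:

- **(C1)** $Z^{-1}H_f\cdot Z$ is a power series in $x$ with constant term $\chi(\lambda)$.
- **(C2)** For $j\ge1$, its coefficient of $x^j$ is divisible by $\lambda^{\nu_{j+1}+\nu_{j+2}+\cdots}$.

The coefficient of $(-1)^i\lambda^{r-i}x^{-k}$ in $H_f$ is the mode $H^{(i)}_k$. So these are the constraints of [BBD, Theorem 6.8] for initial conditions independent of the negative variables, with the factor $\exp(T^{(1)}t_0/\hbar)$ removed.

### 2.2. Dressing

We recall Sato's theory [MJD00, FKN92]. Write $t(z)=\sum t_kz^k$ and $[z^{-1}]=(z^{-k}/k)_{k\ge1}$. A KP $\tau$-function $Z\in1+\hbar\,\mathbb C[t][[\hbar]]$ has the wave function

$$\psi(z;t)=e^{t(z)}\,Z(t-[z^{-1}])/Z(t).$$

The Taylor coefficients of $\psi$ in $t$ span a closed submodule $W\subset\mathcal H$, complementary to $e^{t(z)}\mathcal H_-$ for every complex sequence $t$. The module $W$ determines $Z$ up to a scalar. The modules that occur are the graphs of the maps $\mathcal H_+\to\hbar\mathcal H_-$ given by a finite matrix at each order in $\hbar$.

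Let $j\ge1$, and let $D$ be a differential operator of order at most $j+1$ with coefficients in $\mathbb C((z))$. Then $\exp(\hbar^jD)W$ has $\tau$-function $\exp(\hbar^j\widehat D)\cdot Z$, where $\widehat D$ is a normally ordered expression of degree at most $j+2$ in the $t_k$ and $\partial_k$.

**Definition 2.3 (Operators).** Let $\mathcal D$ be the algebra of series $\sum_{j\ge0}\hbar^jD_j$, where $D_j$ is a differential operator of order at most $j$ with coefficients in $\mathbb C((z))$. The function $D_0$ is the *leading term*. Let $G$ be the group generated by $\mathbb C[[z]]^\times$ and the exponentials of series $\sum_{j\ge1}\hbar^jD_j$ with $D_j$ of order at most $j+1$. Define $\mathcal D_+$ and $G_+$ in the same way with coefficients in $\mathbb C[[z]]$.

Conjugation by $G$ preserves $\mathcal D$ and fixes leading terms. The stabilizer of $\mathcal H_+$ in $\mathcal D$ is $\mathcal D_+$. This is the completed Weyl algebra on $z$ and $\xi=\hbar\partial_z$. The *symbol* of an element of $\mathcal D_+$ is its class in $\mathcal D_+/\hbar\mathcal D_+=\mathbb C[[z,\xi]]$.

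**Lemma 2.4 (Dressing).** A $\tau$-function $Z\in1+\hbar\,\mathbb C[t][[\hbar]]$ with $Z(0)=1$ is a partition function if and only if $W=S\mathcal H_+$ for some $S\in G$. One can then choose $S$ so that $\psi(z;t_1,0,\dots)=Se^{t_1z}$.

*Proof.* Give each $t_k$ weight $1$ and $\hbar$ weight $-1$. Partition functions are characterized by the condition that $F=\log Z$ has weight at most $2$. The flow of $\hbar^j\widehat D$ is $\dot F=\hbar^je^{-F}\widehat D\cdot e^F$, and its right-hand side has weight at most $2$ if $F$ does. By induction on the order in $\hbar$, the flow preserves partition functions up to scalars. An element of $G$ is an $\hbar$-adically convergent product of operators $\exp(\hbar^jD)$ and a unit of $\mathbb C[[z]]$. This proves one implication.

Conversely, let $Z=1+\hbar^jf_j+O(\hbar^{j+1})$ be a partition function. At $t=(t_1,0,\dots)$ we have

$$f_j(t-[z^{-1}])-f_j(t)=\sum_{i\le j+1}a_i(z)t_1^i,\qquad a_i\in z^{-1}\mathbb C[z^{-1}].$$

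With $D=\sum a_i\partial_z^i$, this gives $\psi\equiv(1+\hbar^jD)e^{t_1z}$ modulo $\hbar^{j+1}$. Hence $\exp(-\hbar^jD)W$ corresponds to a partition function equal to $1$ modulo $\hbar^{j+1}$. Iterating gives $S$. All the $a_i$ are polar, so $Se^{t_1z}\in e^{t_1z}(1+\mathcal H_-)$. This identifies $Se^{t_1z}$ with the wave function. ∎

**Lemma 2.5 (Straightening).** If $A\in\mathcal D$ has a non-constant leading term $a$, then $A$ is conjugate to $a$ under $G$. If $A\in\mathcal D_+$ and $a'(0)\ne0$, it is conjugate to $a$ under $G_+$. An element of $\mathcal D$ or $G$ that commutes with $a$ is a multiplication operator.

*Proof.* When $a'$ is invertible in the coefficient ring, $D\mapsto[D,a]$ maps operators of order at most $j+1$ onto operators of order at most $j$. Its kernel consists of functions. Apply this order by order in $\hbar$. ∎

### 2.3. The constraints as a characteristic polynomial

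For $f\in\mathcal H$, set

$$Y_f=f+\hbar x\partial_x+\hbar\,\frac{1-r}{2r},\qquad\text{so that}\qquad [Y_f,x]=\hbar x.$$

The following identity is a version of [BE09, BBE15].

**Lemma 2.6.** Let $Z\in1+\hbar\,\mathbb C[t][[\hbar]]$ be a $\tau$-function with $xW\subset W$. For every $t$, there is a basis $\psi_0,\dots,\psi_{r-1}$ of $W$ over $\Lambda[[x]]$ such that

$$Z^{-1}H_f\cdot Z=\det(\lambda-A(x)),\qquad\text{where}\quad Y_f\psi_a=\sum_{a'}\psi_{a'}A_{a'a}(x).$$

*Proof.* Take $\psi_a\in W\cap e^{t(z)}(z^a+\mathcal H_-)$. Modulo $\hbar$ these are $e^{t(z)}z^a$, so they form a basis. Consider

$$K(z,z')=\frac{e^{t(z)-t(z')}}{z-z'}\,\frac{Z(t-[z^{-1}]+[z'^{-1}])}{Z(t)}.$$

As a function of $z$, it is proportional to $\psi(z;t+[z'^{-1}])$. So $(x-x')K$ lies in $W$. After division by $e^{t(z)}$, it contains no power of $z$ above $z^{r-1}$. It is therefore a combination of the $\psi_a(z)$ with coefficients depending on $z'$ only.

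Put $z_i=\theta^iz$ and $\varkappa=(\mathrm dz/\mathrm dx)^{1/2}$. The matrix

$$\Gamma_{ij}(x,x')=(x-x')\,\varkappa(z_i)\varkappa(z'_j)K(z_i,z'_j)$$

factors as $\Psi(x)\Phi(x')$, with $\Psi_{ia}=\varkappa(z_i)\psi_a(z_i)$. It is the identity at $x'=x$. Hence $\Psi'\Psi^{-1}=\partial_x\Gamma|_{x'=x}$.

The entries of this matrix are $\varkappa(z_i)\varkappa(z_j)K(z_i,z_j)$, with the pole $1/(z-z')$ subtracted on the diagonal. By Fay's determinantal identity, the principal minors of

$$N=\hbar x\Psi'\Psi^{-1}+\operatorname{diag}f(z_i)$$

are the quantities $Z^{-1}J_f(z_{i_1})\cdots J_f(z_{i_k})\cdot Z$. Thus $Z^{-1}H_f\cdot Z=\det(\lambda-N)$. Finally $N\Psi=\Psi A$, since $(f+\hbar x\partial_x)\varkappa=\varkappa Y_f$. ∎

**Proposition 2.7 (Kac–Schwarz description).** The partition functions that are KP $\tau$-functions and satisfy (C1) are in bijection with the pairs $(W,f)$ such that:

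1. $W\in G\mathcal H_+$ and $f\in w+\hbar\Lambda+\hbar z^{-1}\mathbb C[z^{-1}]$;
2. $W$ is stable under $x$ and $Y_f$;
3. $Y_f$ has characteristic polynomial $\chi$ on $W/xW$.

*Proof.* Let $Z$ be such a $\tau$-function. Then so is $e^{f_0}$ a KP $\tau$-function. Let $q_{kl}$ be the Hessian of $f_0$. The differential Fay identity equates $\exp\sum q_{kl}z^{-k}z'^{-l}/(kl)$ with a polynomial in $z^{-1}$ and $z'^{-1}$. The exponent is also a polynomial, so $q=0$ and $f_0=\sum\ell_kt_k$.

Let $W$ and $\psi$ be attached to $e^{-f_0}Z$. This function satisfies (C1) with

$$f=w+\frac1r\Big(T^{(1)}+\hbar\sum\ell_kz^{-k}\Big).\tag{2.1}$$

The coefficient of $\lambda^{r-1}$ in (C1) gives $\partial_{rk}Z=0$. The coefficient of $\lambda^{r-2}x^0$ then says that $Z$ is an eigenvector of $E=\sum(\hbar kt_k+rw_k)\partial_k$. The chain rule gives

$$\partial_r\psi=x\psi,\qquad E\psi=\Big(rw+\hbar\sum\ell_kz^{-k}+\hbar z\partial_z\Big)\psi.$$

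This proves (2), and (3) follows from Lemma 2.6.

Conversely, take a pair $(W,f)$. By Lemma 2.4, $W$ gives a partition function. The matrix $A(x)$ of Lemma 2.6 is regular at $x=0$, and $A(0)$ has characteristic polynomial $\chi$. The coefficient of $\lambda^{r-1}x^0$ in that lemma shows that $f$ has constant term $T^{(1)}/r$. Define the $\ell_k$ by (2.1). Multiplying by $\exp\sum\ell_kt_k$ gives a solution of (C1). ∎

## 3. Classification of the integrable initial conditions

### 3.1. The criterion

**Definition 3.1 (Types).** For $s\ge2$, a *type* is a triple of integers $(b,d,m)$ such that

$$b\ge0,\qquad d\ge1,\qquad m\in\{1,s-1\},\qquad r=bs+dm.$$

For $s=1$, the only type is $(r,1,0)$.

**Theorem 3.2 (Integrable solutions).** The coloured constraints have a solution that is a KP $\tau$-function if and only if (1.1) holds for some type $(b,d,m)$, some $c\in\hbar\Lambda$ and some monic $P\in\Lambda[\lambda]$ of degree $b$. This solution is unique. It is a $\tau$-function of the $r$-KdV hierarchy and does not depend on $\nu$.

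We denote this solution by $Z_\chi$.

**Corollary 3.3 (Integrable colours).** Let $\rho$ be the remainder of $r$ modulo $s$.

1. If all shifts vanish, an integrable solution exists if and only if $r\equiv\pm1\pmod s$.
2. The partition $\nu$ has an integrable solution for some allowed shifts if and only if $r\equiv-1\pmod s$ or $\nu_1-\nu_2\ge\rho-1$.

### 3.2. A normal form

The proof uses the Birkhoff normal form in the Weyl algebra. The operator $X$ forces this normal form to be linear.

**Proposition 3.4 (Normal form).** Let $X,Y\in\mathcal D_+$ have leading terms $z^r$ and $w$, and suppose that $[Y,X]=\hbar X$. There are a type $(b,d,m)$, a scalar $c\in\hbar\Lambda$, a monic polynomial $P\equiv\lambda^b\pmod\hbar$, and $U,V\in\mathcal D_+$ such that

$$[V,U]=\frac\hbar d,\qquad Y=UV+c-\hbar\,\frac{d-1}{2d},\qquad X=P(Y)\,U^d.\tag{3.1}$$

The leading terms $u$ and $v$ of $U$ and $V$ vanish to orders $m$ and $s-m$. If $s=1$, one can take $c=0$.

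*Proof.* Let $X_0,Y_0$ be the symbols. They satisfy $\{Y_0,X_0\}=X_0$.

Suppose first that $\mathrm dY_0(0)\ne0$. By the formal Darboux theorem, there is $\Theta$ with $[Y,\Theta]=\hbar$ such that $Y$ and $\Theta$ generate $\mathcal D_+$. Then $Xe^{-\Theta}$ commutes with $Y$, so it lies in $\Lambda[[Y]]$. Weierstrass preparation gives $X=P(Y)U$, with $U$ invertible and $[Y,U]=\hbar U$. Comparing leading terms gives $r=s\deg P$, hence $s=1$. Take $V=U^{-1}Y$.

Now suppose that $\mathrm dY_0(0)=0$, so that $s\ge2$. The linear part of the Hamiltonian vector field of $Y_0$ has eigenvalue $1$ on the lowest homogeneous part of $X_0$. It is therefore not nilpotent, and the critical point of $Y_0$ is non-degenerate.

Give $z,\xi$ degree $1$ and $\hbar$ degree $2$. Choose linear generators $U_1,V_1$ with $[V_1,U_1]=\hbar$ such that the quadratic part of $Y_0$ is a multiple of $N=U_1V_1$. The derivation $\hbar^{-1}\operatorname{ad}N$ multiplies $U_1^iV_1^j$ by $i-j$. Automorphisms $\exp(\hbar^{-1}\operatorname{ad}B)$ with $\deg B\ge3$ therefore remove from $Y$, degree by degree, all monomials with $i\ne j$. After this change of generators, $Y=h(N)$ with $h\in\Lambda[[N]]$.

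Write $X=\sum_jX_{(j)}$ with $[N,X_{(j)}]=j\hbar X_{(j)}$. The algebra $\mathcal D_+$ has no zero divisors. So whenever $X_{(j)}\neq0$, the relation $[Y,X]=\hbar X$ gives

$$h(N)-h(N-j\hbar)=\hbar.$$

Thus $j\ne0$ and $h(N)-N/j$ is constant. In particular, only one value of $j$ occurs. Replacing $(U_1,V_1)$ by $(V_1,-U_1)$ if necessary, we may assume that it is $d>0$. Weierstrass preparation then gives $X=P(Y)e(Y)U_1^d$ with $e$ a unit.

Solve $e(Y)=\prod_{j=0}^{d-1}\epsilon(Y-j\hbar/d)$ for a unit $\epsilon$, order by order in $\hbar$. Then

$$U=\epsilon(Y)U_1,\qquad V=d^{-1}V_1\epsilon(Y)^{-1}$$

satisfy (3.1). Their leading terms satisfy

$$uv=w,\qquad u^dw^b=z^r.\tag{3.2}$$

The symbols of $U$ and $V$ are coordinates centred at the origin. So $u$ and $v$ both vanish, and one of them has a simple zero. Therefore $m=\operatorname{ord}u$ is $1$ or $s-1$, and $r=bs+dm$. ∎

**Lemma 3.5.** Under (3.1), the characteristic polynomial of $Y$ on $\mathcal H_+/X\mathcal H_+$ is $P(\lambda)^s\Pi_d(\lambda-c)^m$. Over $\mathbb C((\hbar))$, its Jordan blocks with eigenvalue $0$ have sizes $\mu_1\ge\dots\ge\mu_s\ge0$ with $\mu_1-\mu_s\le1$.

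*Proof.* Since $Y$ acts as $w$ modulo $\hbar$, the module $\mathcal H_+$ is free of rank $s$ over $\Lambda[[Y]]$. The same holds for each $U^j\mathcal H_+$, because $YU^j=U^j(Y+j\hbar/d)$.

The quotient $U^j\mathcal H_+/U^{j+1}\mathcal H_+$ is free of rank $m$ over $\Lambda$, and $Y$ acts on it by the scalar $c+\hbar(2j+1-d)/(2d)$. Moreover $U^d\mathcal H_+/X\mathcal H_+\cong(\Lambda[[Y]]/P)^s$. This gives the characteristic polynomial.

Now invert $\hbar$ and localize at $Y=0$. The $d$ scalars above are distinct, so the localization of $\mathcal H_+/U^d\mathcal H_+$ is killed by $Y$. If $P$ vanishes to order $k$ at $0$, the elementary divisors of $X\mathcal H_+\subset\mathcal H_+$ are therefore all $Y^k$ or $Y^{k+1}$. ∎

### 3.3. Proof of the classification

*Proof of Theorem 3.2.*

**Step 1: necessity.** Let $(W,f)$ be given by Proposition 2.7, with $W=S\mathcal H_+$. The operators $X=S^{-1}xS$ and $Y=S^{-1}Y_fS$ preserve $\mathcal H_+$, so they lie in $\mathcal D_+$. Proposition 3.4 and Lemma 3.5 give (1.1).

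**Step 2: uniqueness.** The polynomial $\chi$ determines the type, $c$ and $P$. For $s=1$ this is clear with the convention $c=0$. For $s\ge2$, the roots of $\Pi_d(\lambda-c)$ are exactly the roots of $\chi$ whose multiplicity is not divisible by $s$, and that multiplicity is $m$ modulo $s$.

By (3.2), the pair $(u,v)$ is then determined up to $(\alpha u,\alpha^{-1}v)$ with $\alpha^d=1$. The same substitution in $(U,V)$ preserves (3.1), so we may fix $(u,v)$.

We claim that, after multiplying $S$ on the right by an element of $G_+$,

$$(U,V)=\Big(u,\;v+\frac\hbar d\,\partial_u\Big)\ \text{ if } m=1,\qquad (U,V)=\Big(u-\frac\hbar d\,\partial_v,\;v\Big)\ \text{ otherwise.}\tag{3.3}$$

If $m=1$, Lemma 2.5 conjugates $U$ to $u$. Then $V-\frac\hbar d\partial_u$ commutes with $u$, so it belongs to $v+\hbar\mathcal H_+$. Conjugation by a unit of $\mathcal H_+$ removes the correction. The other case is symmetric.

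Two solutions $(W,f)$ and $(W',f')$ thus give the same $X$ and $Y$. The operator $S'S^{-1}$ commutes with $x$. Up to a constant, it is multiplication by $e^\phi$ with $\phi\in z\mathbb C[[z]]+\hbar\mathcal H$. Hence

$$\hbar x\partial_x\phi=f-f'\in\hbar\Lambda+\hbar z^{-1}\mathbb C[z^{-1}].$$

The left-hand side has no term constant in $z$, and no polar part at order $\hbar$. So it vanishes. Therefore $f=f'$ and $W=W'$.

**Step 3: existence.** Assume (1.1). Define $u,v$ by (3.2), then $U,V$ by (3.3), and then $X,Y$ by (3.1). By Lemma 2.5, there is $S\in G$ with $SXS^{-1}=x$. Since $SYS^{-1}-\hbar x\partial_x$ commutes with $x$, we have $SYS^{-1}=Y_f$ for some $f\in w+\hbar\mathcal H$.

Multiplying $S$ on the left by a suitable $e^\phi$ as in Step 2 brings $f$ into $w+\hbar\Lambda+\hbar z^{-1}\mathbb C[z^{-1}]$. By Lemma 3.5 and Proposition 2.7, the pair $(S\mathcal H_+,f)$ gives a $\tau$-function satisfying (C1). It is independent of the $t_{rk}$, so it is an $r$-KdV $\tau$-function.

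**Step 4: the constraints (C2).** In Lemma 2.6, the matrix $A(0)$ represents $Y$ on $\mathcal H_+/X\mathcal H_+$. The coefficient of $x^j$ in $\det(\lambda-A(x))$ is a combination of minors of $\lambda-A(0)$ of size at least $r-j$. By the Smith normal form, it is divisible by $\lambda^{\mu_{j+1}+\mu_{j+2}+\cdots}$.

Put $\nu'=(\nu_2,\nu_2,\nu_3,\dots)$. It has at most $s$ parts. The vanishing of $T^{(i)}$ for $i>\nu_1-\nu_2$ says that $|\mu|\ge r-\nu_1+\nu_2=|\nu'|$.

Suppose that $\sum_{i>j}\mu_i<\sum_{i>j}\nu'_i$ for some $j\ge1$. Then $\mu_i<\nu'_i$ for some $i$ with $j<i\le s$. For all $l\le j$, this gives $\mu_l\le\mu_i+1\le\nu'_l$. Hence $|\mu|<|\nu'|$, a contradiction. This proves (C2). ∎

*Proof of Corollary 3.3.* We may assume $s\ge2$. The polynomial $\lambda^r$ has the form (1.1) exactly when there is a type with $d=1$. This gives (1).

The multiplicity of $0$ in (1.1) is at most $bs+m$. So integrability requires $\nu_1-\nu_2\ge(d-1)m$. If $m=1$, then $d\ge\rho$. If $m=s-1$, then either $d=1$ and $r\equiv-1\pmod s$, or $(d-1)m\ge s-1\ge\rho-1$.

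Conversely, the case $r\equiv-1$ is covered by (1). Otherwise take $m=1$, $d=\rho$ and $P=\lambda^b$, and choose $c$ with $\Pi_d(-c)=0$. Then $T^{(i)}=0$ for $i>\rho-1$. ∎

## 4. Cohomological field theories for the integrable solutions

A CohFT on a vector space with a non-degenerate symmetric form $\eta$ is a family of classes $\Omega_{g,n}$ on $\overline{\mathcal M}_{g,n}$ satisfying the symmetry and gluing axioms. We take $n\ge1$ throughout and impose no unit axiom.

**Theorem 4.1 (Intersection formula).** Fix $w$ and a type $(b,d,m)$.

1. There is a tautological CohFT $\Omega^{b,d,m}$ over $\mathbb C$, with basis $e_1,\dots,e_{r-1}$ and pairing $\eta(e_a,e_{a'})=\delta_{a+a',r}/r$, with the following property. For $\chi=\lambda^{bs}\Pi_d(\lambda)^m$, the free energies of $Z_\chi$ are

$$F_{g,n}[rk_1+a_1,\dots,rk_n+a_n]=\int_{\overline{\mathcal M}_{g,n}}\Omega^{b,d,m}_{g,n}(e_{a_1},\dots,e_{a_n})\prod_{i=1}^n\frac{a_i(a_i+r)\cdots(a_i+rk_i)}{r^{k_i}}\,\psi_i^{k_i}\tag{4.1}$$

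   for integer $g$ and $2g-2+n>0$. All other free energies vanish.

2. For any $\chi$ of this type, there is a tautological CohFT over $\Lambda$ that reduces to $\Omega^{b,d,m}$ modulo $\hbar$. Its descendant potential is $\log Z_\chi$, up to an affine change of variables and terms of degree at most two.

### 4.1. The theory attached to a polynomial

For a polynomial $x(p)$ of degree $\rho\ge2$, set

$$\mathcal V_x=\{f/x'\;:\;\deg f\le\rho-2\},\qquad \eta(e,e')=\sum_{\mathrm dx=0}\operatorname{Res}\,ee'\,\mathrm dx.$$

The Brieskorn lattice of $x$ is the quotient of $\Omega^1[[\zeta]]$ by $(\mathrm dx-\zeta\mathrm d)\mathcal O[[\zeta]]$, where forms and functions are germs at the critical set. It carries Saito's pairing

$$\langle\alpha,\beta\rangle=\sum_{\mathrm dx=0}\operatorname{Res}\;\beta(-\zeta)\,(\mathrm dx-\zeta\mathrm d)^{-1}\alpha(\zeta).$$

By repeated division by $x'$, the map $e\mapsto e\,\mathrm dx$ identifies $\mathcal V_x[[\zeta]]$ with this lattice. The pairing becomes $\eta$, because the terms of positive order in $\zeta$ have no residue at infinity.

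Let $x$ depend holomorphically on parameters, and fix a parameter value $o$. The nearby critical points form *clusters*, one around each critical point at $o$. Near each cluster, $x$ is a polynomial $x_i$ in a suitable holomorphic family of coordinates. The lattice and its pairing are local. So there is an isomorphism

$$M(\zeta):\mathcal V_x[[\zeta]]\longrightarrow\bigoplus_i\mathcal V_{x_i}[[\zeta]],\qquad M^*(-\zeta)M(\zeta)=1,$$

holomorphic in the parameters. Givental's action with $R=M^{-1}$ turns CohFTs on the $\mathcal V_{x_i}$ into a CohFT on $\mathcal V_x$. It is the sum over stable graphs with $M(\psi)$ on the legs and

$$\frac{\eta^{-1}-M(\psi)\eta^{-1}M(\psi')^{\top}}{\psi+\psi'}$$

on the edges. This action is compatible with composition [PPZ15, Section 2].

**Definition 4.2 (The theory $\Omega(x,y)$).** Choose some simple critical points of $x$, called *active*, and at each of them a germ $y$ with $\mathrm dy\neq0$. At an active point, write $x=\text{const}+q^2/2$ and $y=\sum y_jq^j$, and put

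$$\mathsf Y(\zeta)=-\sum_{k\ge0}(2k+1)!!\,y_{2k+1}\zeta^k=\mathsf Y_0\exp\Big(-\sum_{k\ge1}\sigma_k\zeta^k\Big).$$

Assign to this point the CohFT whose value on $1/q$ in every slot is $\mathsf Y_0^{2-2g-n}\exp\sum\sigma_k\kappa_k$. Assign the zero CohFT to the other critical points. We call $\Omega(x,y)$ the resulting CohFT on $\mathcal V_x$.

Adding a function of $x$ to $y$ does not change $\Omega(x,y)$. Only the rows of $M$ at the active points enter the graph sum.

Let $\omega_{g,n}$ be the Eynard–Orantin correlators for $y\,\mathrm dx$ and $\mathrm dp\,\mathrm dp'/(p-p')^2$, with residues taken only at the active points and with the sign convention of [BBD]. For $\eta$-dual bases $e_a,e^a$, the formula of [Eyn14, DOSS14] reads

$$\omega_{g,n}=\sum_{a_i,k_i}\int_{\overline{\mathcal M}_{g,n}}\Omega_{g,n}(e_{a_1},\dots,e_{a_n})\prod_{i=1}^n\psi_i^{k_i}\,\Big(-\mathrm d\,(-\partial_x)^{k_i}e^{a_i}(p_i)\Big).\tag{4.2}$$

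It is stated there when all critical points are simple and active. Multiplying $y$ by a constant tending to infinity near a critical point makes that point inactive on both sides. Degenerate inactive points then follow by continuity in $x$.

We call a family of CohFTs, defined off a hypersurface in parameter space, *regular* if it extends holomorphically.

**Lemma 4.3 (Properties).**

1. $\Omega(x,y)$ is obtained by the action of $M^{-1}$ from the theories of its clusters. In particular, it is regular if they are.
2. Replacing $y$ by $\alpha y$ multiplies $\Omega_{g,n}$ by $\alpha^{2-2g-n}$. Replacing $(x,y)$ by $(\alpha x,y/\alpha)$ multiplies its codimension $k$ part, viewed as a tensor in $\mathcal V_x^{\otimes n}$, by $\alpha^{3g-3+n-k}$.
3. Let $h$ be holomorphic near all critical points, for all parameter values. Suppose that, off a fixed hypersurface, $\Omega(x,y+\alpha h)$ is defined for all $|\alpha|<2$. If $\Omega(x,y)$ is regular, so is $\Omega(x,y+h)$.

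*Proof.* Part (1) is the composition law, and the first claim in (2) is immediate. The second substitution in (2) replaces $M(\zeta)$ by $M(\zeta/\alpha)$ and $\mathsf Y(\zeta)$ by $\alpha^{-3/2}\mathsf Y(\zeta/\alpha)$. It also multiplies orthonormal vectors by $\alpha^{-1/2}$. This gives the exponent.

For (3), let $\pi$ forget the last marked point, and let $[\mathrm dh]\in\mathcal V_x[[\zeta]]$ be the class of $\mathrm dh$. Then

$$\partial_\alpha\Omega_{g,n}=\pi_*\big(\psi_{n+1}\,\Omega_{g,n+1}(\dots,[\mathrm dh](\psi_{n+1}))\big).$$

For a single vertex, this follows from $\Omega_{g,n+1}=\pi^*\Omega_{g,n}/\mathsf Y(\psi_{n+1})$. It passes to the graph sum, because $\psi_{n+1}$ kills both the graphs destabilized by $\pi$ and the corrections to the pull-backs of $\psi$-classes.

All Taylor coefficients at $\alpha=0$ are therefore regular. Near a smooth point of the hypersurface, the polar Laurent coefficients are holomorphic in $\alpha$ and vanish to infinite order at $0$. So they vanish identically. Hartogs' theorem deals with the singular points. ∎

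### 4.2. Local models

**Lemma 4.4 (Regular clusters).** Let $x(q)$ be a polynomial of degree $\rho$ near $q^\rho$, whose coefficients are among the free parameters. Let $y$ depend holomorphically on the parameters, and declare all critical points active for generic values.

1. If $y$ is holomorphic and $y'(0)\ne0$, then $\Omega(x,y)$ is regular.
2. Let $y$ be $(q-a)^{-d}$ times a unit, with $a$ near $0$. If $d\ge2$, or if $d=1$ and $\rho=2$, then $\Omega(x,y)$ is regular.
3. If $\rho=d\ge2$ in (2), the extension vanishes at $x=q^d$, $a=0$.

*Proof.* (1) For $y=q$, the matrix $M^{-1}$ is Givental's $R$-matrix for the singularity $A_{\rho-1}$, and $[\mathrm dy]$ is the flat unit [Giv03]. Up to normalization, $\Omega(x,q)$ is therefore the shifted $\rho$-spin class of Witten, which is polynomial in the coefficients of $x$ [PPZ15]. For general $y$, apply Lemma 4.3(2) and (3) with $h=y-y'(0)q$.

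(2) First let $d=1$. Normalize $x=\text{const}+q^2/2$ and write $y=C/(q-a)+h$. By Lemma 4.3(3), we may take $h=0$. Then $\mathsf Y=Ca^{-2}\sum(2k+1)!!\,(\zeta/a^2)^k$. The codimension $k$ part of $\Omega_{g,n}$ is

$$(a^2/C)^{2g-2+n}(-a^{-2})^k\,\mathsf K_k,$$

where $\mathsf K_k$ is the polynomial in $\kappa$-classes of Kazarian and Norbury [KN24]. For $n\geq 1$ and $k>2g-2+n$, it vanishes by [CGG25, Corollary C]. This proves regularity.

Now let $d\ge2$. Outside codimension two, $x'$ has at most a simple zero at the pole of $y$. Clusters away from the pole are regular by (1). The cluster at the pole has degree two, so we normalize it as above. As $a\to0$, we have $y_j=O(a^{-d-j})$, and $y_1$ has exact order $a^{-d-1}$. The codimension $k$ part is therefore

$$O\big(a^{(d+1)(2g-2+n)-2k}\big).$$

The exponent is at least $n$, since $k\le3g-3+n$. Hartogs' theorem concludes.

(3) Take $a=0$ and $x=q^d+\varepsilon^{d-1}q$, and put $q=\varepsilon\tilde q$. Then $x=\varepsilon^d\tilde x$ and $y=\varepsilon^{-d}\tilde y$, where $\tilde x=\tilde q^d+\tilde q$ and $\tilde y$ tends to a non-zero multiple of $\tilde q^{-d}$. So $\Omega(\tilde x,\tilde y)$ stays bounded as $\varepsilon\to0$. By Lemma 4.3(2), the tensor $\Omega(x,y)$ has bounded coefficients in the basis

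$$\tilde q^j/\tilde x'(\tilde q)=\varepsilon^{d-1-j}\,q^j/x'(q),\qquad 0\le j\le d-2.$$

Since $n\ge1$, its coefficients in the basis $q^j/x'$ tend to zero. ∎

### 4.3. Curves in the symplectic plane

Fix a type, and define $u(z),v(z)$ by (3.2). The map $(u,v)$ is an immersion. We use the same letters for the coordinates on $\mathbb C^2$. Let $P\in\mathbb C[\lambda]$ be monic and close to $\lambda^b$, let $\beta_0,\beta_1\in\mathbb C^2$ be small, and set

$$\mathsf X=u^dP(uv),\qquad \gamma(\sigma)=(u(\sigma),v(\sigma))+\beta_0+\beta_1\sigma.$$

Call $\mathcal B$ this parameter space. Along $\gamma$, define $x=\mathsf X$, $w=uv$ and $y=w/x$. The function $x$ is a monic polynomial of degree $r$ in a suitable coordinate $p$, which equals $\sigma$ at $0\in\mathcal B$. Note that

$$\mathrm d\mathsf X\wedge\mathrm d(uv/\mathsf X)=d\;\mathrm du\wedge\mathrm dv.\tag{4.3}$$

Let $\mathcal B^\circ$ be the complement of a hypersurface, chosen so that on it:

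- $P$ has simple non-zero roots;
- $\gamma$ is transverse to $u=0$ and to $P(uv)=0$;
- the critical points with $x\ne0$ are simple and have distinct critical values.

These conditions hold generically by Sard's theorem, since $\beta_0,\beta_1$ vary the $1$-jet of $\gamma$ freely. Critical values at distinct points have distinct differentials in $(\beta_0,\beta_1)$.

Declare active the critical points with $x\ne0$. By (4.3), $\mathrm dy\ne0$ there. If $d\ge2$, the inactive points are the $m$ zeros of $u$. If $d=1$, there are none.

**Proposition 4.5 (Extension).** The family $\Omega(x,y)$ is regular on $\mathcal B$.

*Proof.* Put $Q(\lambda)=\lambda P(\lambda)$. Let $\mathcal B'$ be the set of parameters for which some point of $\gamma$ satisfies

$$Q(w)=Q'(w)=0\qquad\text{and}\qquad Q''(w)\,\mathrm dw=0.$$

It is analytic, because the locus $Q(w)=0$ is finite over $\mathcal B$. It has codimension at least two. Indeed, a triple root of $Q$ imposes two conditions on $P$. A double root imposes one, and $\mathrm dw=0$ then imposes a further condition on $(\beta_0,\beta_1)$.

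By Hartogs' theorem and Lemma 4.3(1), it suffices to treat one cluster at a parameter outside $\mathcal B'$. Let $(u_0,v_0)$ be its image in the plane.

**Case 1: $\mathrm d\mathsf X\ne0$ at $(u_0,v_0)$.** Choose $\tilde y$ holomorphic near this point, and in the parameters, with $\mathrm d\mathsf X\wedge\mathrm d\tilde y=d\;\mathrm du\wedge\mathrm dv$. By (4.3), $\tilde y-y$ is a function of $x$. Since $(\mathsf X,\tilde y)$ are coordinates and $\gamma$ is immersed, $\mathrm d\tilde y\neq0$ along $\gamma$ near the cluster. Lemma 4.4(1) applies.

**Case 2: $\mathrm d\mathsf X=0$, and either $u_0\ne0$ or $d=1$.** Then $u_0v_0$ is a double root of $Q$, and $\mathrm dw\ne0$ along $\gamma$. If $u_0=0$, this forces $v_0\ne0$, and $\mathsf X=Q(w)/v$.

In both situations, after a double cover of the base, $\mathsf X$ is a unit times $(w-c_1)(w-c_2)$. The cluster has degree two, and $y-c_1/x$ is a unit divided by $w-c_2$. Lemma 4.4(2) applies. Boundedness descends from the cover.

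In the remaining cases, $d\ge2$ and $u_0=0$. Then $P$ has at most a simple root at $0$. A symplectic change $(u,v)\mapsto(u\,\epsilon(uv),v/\epsilon(uv))$ absorbs its other factors into $u^d$.

**Case 3: $\mathsf X=u^d(uv-c_1)$, with $c_1$ near $0$.** Here $\mathrm dw\ne0$, so $u$ is a coordinate on $\gamma$, and $y-c_1/x=u^{-d}$. Lemma 4.4(2) provides a holomorphic family. Over $\mathcal B^\circ$, the function $x$ vanishes to order exactly $d$ at $u=0$. That point contributes zero by Lemma 4.4(3). So the holomorphic family agrees with ours.

**Case 4: $\mathsf X=u^d$.** Add a parameter $\varepsilon$ and set

$$\mathsf X_\varepsilon=u^d+\varepsilon v,\qquad y_\varepsilon=-\frac d\varepsilon\,u,$$

with all critical points active. Again $\mathrm d\mathsf X_\varepsilon\wedge\mathrm dy_\varepsilon=d\;\mathrm du\wedge\mathrm dv$. For $\varepsilon\neq0$, the theory is regular by the argument of Case 1.

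Consider $\varepsilon=0$ over $\mathcal B^\circ$. The same argument applies to clusters with $u\ne0$. At a cluster with $u=0$, the function $u$ is a coordinate on $\gamma$, and

$$\Omega_{g,n}(x,y_\varepsilon)=(-\varepsilon/d)^{2g-2+n}\,\Omega_{g,n}(x,u).$$

By Lemma 4.4(1), this is regular and vanishes at $\varepsilon=0$. The enlarged family is thus holomorphic outside codimension two, hence everywhere. Its restriction to $\varepsilon=0$ extends our family. ∎

We define $\Omega^{b,d,m}$ as the value of this family at $0\in\mathcal B$. It is a limit of explicit tautological graph sums, so it is a tautological CohFT.

### 4.4. Identification with the $\tau$-function

*Proof of Theorem 4.1.* Adding a constant to $f$ translates $\lambda$ in $H_f$. So $Z_\chi$ is unchanged when $\chi$ is translated, and we may assume $c=0$.

**Step 1: integrability.** Over $\mathcal B^\circ$, use the coordinate $z=x^{1/r}$ near $p=\infty$. Define $F_{g,n}[k_1,\dots,k_n]$, for $k_i\ge1$, as the coefficient of $\prod z_i^{-k_i-1}\mathrm dz_i$ in $\omega_{g,n}$. For $(g,n)=(0,2)$, first subtract $\mathrm dz_1\mathrm dz_2/(z_1-z_2)^2$. For $(0,1)$, expand $w\,\mathrm dx/x$ on an annulus. Let $Z'$ be the exponential of the generating series.

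Topological recursion on $\mathbb P^1$ with the standard bidifferential is KP integrable, also when only some critical points contribute [ABDKS24, Theorem 4.1]. Linear terms do not affect integrability. Thus $Z'$ is a KP $\tau$-function.

**Step 2: the constraints.** Let $f$ be the part of $w$ with non-negative powers of $z$. By Wick's rule, the coefficients of $Z'^{-1}H_f\cdot Z'$ are given by the combinations $\mathcal E^{(i)}_{g,n}/(\mathrm dx/x)^i$ of [BBD, Definition 5.5 and Lemma 5.12]. These are formed with the $r$ points of a fibre of $x$, and with the other $n$ variables near infinity. They are meromorphic functions of $x$ on a disc.

Near a non-zero critical value, they are sums of holomorphic terms and of the linear and quadratic loop expressions at the active point, with holomorphic coefficients. So they are holomorphic there, as in [BE13].

As $x\to0$, a holomorphic form divided by $\mathrm dx/x$ tends to zero. The stable correlators are holomorphic above $x=0$. Only two kinds of factors survive: $\omega_{0,1}$, and the singular part of $\omega_{0,2}$ between sheets that meet at a zero of $u$. In particular, the limit vanishes for $n>0$.

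The function $w$ takes each root of $P$ at $s$ points, and these points contribute $P(\lambda)^s$. Each of the $m$ zeros of $u$ contributes the polynomial $H_0\cdot1$ for $r=d$. By Lemma 2.6 with $W=\mathcal H_+$, this polynomial is $\Pi_d(\lambda)$. Hence $Z'$ satisfies (C1), with this $f$, for $\chi=P^s\Pi_d^m$.

**Step 3: specialization.** By (4.2) and Proposition 4.5, all correlators are holomorphic in the parameters on $\mathcal B$. Steps 1 and 2 therefore hold on all of $\mathcal B$.

At the origin, $p=z$ and $F_{0,1}=F_{0,2}=0$. Theorem 3.2 gives $Z'=Z_\chi$. Formula (4.2), with $e^a=z^{-a}$ and $e_a=z^{a-r}/r$, becomes (4.1). This proves (1).

For (2), set $\beta_0=\beta_1=0$. Expand in the coefficients of $P$ and substitute their prescribed values in $\hbar\Lambda$. This gives a CohFT over $\Lambda$. Each Taylor coefficient of $F_{g,n}$ involves finitely many indices, and $F_{0,1}=O(\hbar)$. So $Z'$ is a partition function. By (4.2), $\log Z'$ is the descendant potential in linearly transformed variables, plus the terms $F_{0,1}$ and $F_{0,2}$.

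The positive part of $f$ differs from the prescribed $w$ by $\frac\hbar r\sum k\alpha_kz^k$, with $\alpha_k\in\Lambda$. Therefore $Z'(t-\alpha)/Z'(-\alpha)$ is a $\tau$-function satisfying the original constraint (C1). By Theorem 3.2, it is $Z_\chi$. ∎

## 5. A converse in genus zero

We now drop the assumption of integrability. In genus zero, it follows from the gluing axiom and the constraints.

**Theorem 5.1 (Genus-zero classification).** Let $Z$ be a partition function satisfying (C1). Assume that $F_{0,2}=0$, and that the $F_{0,n}$ for $n\ge3$ are given by (4.1) with some CohFT in place of $\Omega^{b,d,m}$. Then they are the genus-zero free energies of $\Omega^{b,d,m}$ for some type $(b,d,m)$.

*Proof.* Let $F(t)$ be the genus-zero potential, and write $F_k$ and $F_{kl}$ for its derivatives. Set

$$\mathbf w=w+\frac1r\sum_k\big(kt_kz^k+F_kz^{-k}\big),\qquad \varphi_k=z^k-\sum_l\frac{F_{kl}}l\,z^{-l}.$$

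Then $\mathrm d\varphi_k=\partial_k\mathbf w\;\mathrm dx/x$. The genus-zero part of (C1) says that

$$\mathsf f(\lambda)=\prod_j\big(\lambda-\mathbf w(\theta^jz)\big)$$

is a power series in $x$, equal to $\lambda^r$ at $x=0$.

On $\overline{\mathcal M}_{0,n}$, the class $\psi_1+\psi_2$ is the sum of the boundary divisors separating the first two points. The gluing axiom gives

$$\frac{F_{k+r,l}}{k+r}+\frac{F_{k,l+r}}{l+r}=\sum_{a=1}^{r-1}\frac{F_{ka}F_{r-a,l}}{a(r-a)}.$$

Equivalently,

$$\varphi_k\,\frac{\mathrm dx}r=\frac{\mathrm d\varphi_{k+r}}{k+r}-\sum_{a=1}^{r-1}\frac{F_{ka}}{a(r-a)}\,\mathrm d\varphi_{r-a}.\tag{5.1}$$

**Step 1: the $\varphi_k$ are meromorphic on the spectral curve.** Work over $R=\mathbb C[[t_1,\dots,t_N]]$, with $N$ larger than all indices in use. Since $r$ and $s$ are coprime, the discriminant of $\mathsf f$ is non-zero at $t=0$. It is a unit times a Weierstrass polynomial $\Delta\in R[x]$, divisible by $x$.

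Let $\mathcal A=R[[x]][\mathbf w,1/\Delta]$. Differentiating $\mathsf f(\mathbf w)=0$ shows that $\partial_k\mathbf w\in\mathcal A$. By (5.1), $\varphi_k\in\mathcal A$.

**Step 2: they have no poles.** Let $L$ be an algebraic closure of the fraction field of $R$, and extend the $\partial_k$ to it. A *branch* is a root $x_0\in L$ of $\Delta$ together with a Puiseux root $\mathbf w=\sum_{j\ge0}c_jq^j$ of $\mathsf f$, where $x=x_0+q^\rho$. It defines a homomorphism $\mathcal A\to L((q))$. On a branch,

$$\mathrm d\varphi_k=\frac1x\Big(\sum_j(\partial_kc_j)\,q^j\,\mathrm dx-(\partial_kx_0)\,\mathrm d\mathbf w\Big).$$

This is regular if $x_0\ne0$. It is also regular if $x_0=0$, since then $c_0=0$. So $\varphi_k$ is regular on every branch.

Taking traces to the $x$-line and using partial fractions shows that the residue in $z$ of a form in $\mathcal A\,\mathrm dx$ is the sum of its residues on the branches. Therefore

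$$\operatorname{Res}_z\varphi_j\varphi_k\,\mathrm d\varphi_l=0,\qquad\operatorname{Res}_z\mathbf w\,\mathrm d\varphi_l=0.$$

The closed span of $1$ and the $\varphi_k$ consists exactly of the series whose residues against all $\mathrm d\varphi_l$ vanish. It is thus an algebra, and it contains $\mathbf w$ and $x=\varphi_r$. In particular, $\varphi_k$ is a polynomial in $p=\varphi_1$. This is the dispersionless KP hierarchy. It expresses each $F_{kl}$ as a universal polynomial in the $F_{1j}$. So $F$ is determined by the $F_k$ on the line $t=(t_1,0,\dots)$.

**Step 3: each type gives at most one solution.** On this line, $x=X_0(p,t_1)$ and $\mathbf w=Y_0(p,t_1)$ are power series. The identity $\mathrm dp=\partial_1\mathbf w\;\mathrm dx/x$ becomes $\{Y_0,X_0\}=X_0$. The proof of Proposition 3.4, with Poisson brackets in place of commutators, gives a type and series $u,v$ in $(p,t_1)$ such that $X_0=u^d(uv)^b$ and $Y_0=uv$.

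Take two solutions of the same type. By (3.2), we may assume that their maps $(u,v)$ agree at $t_1=0$. Suppose that they first differ by $t_1^j(\delta u,\delta v)$. At this order, and at fixed $x$, the forms $\mathbf w\,\mathrm dx/x$ differ by

$$d\;t_1^j\,(\delta v\,\mathrm du-\delta u\,\mathrm dv).$$

This form is holomorphic. By the definition of $\mathbf w$ it is also purely polar, so it vanishes. Since $(u,v)$ is an immersion, a reparametrization of $p$ removes the difference. By induction the two series $\mathbf w$ agree on the line. Hence the two potentials agree.

**Step 4: the solution of a given type.** By Theorem 4.1, the function $Z_\chi$ for $\chi=\lambda^{bs}\Pi_d^m$ satisfies our assumptions. We check that Step 3 assigns it the type $(b,d,m)$.

Choose $S$ as in Lemma 2.4 and put $\psi=Se^{t_1z/\hbar}$. Then

$$x\psi=SXe^{t_1z/\hbar},\qquad Y_f\psi=SYe^{t_1z/\hbar}.$$

On the exponential, $z^i\xi^j$ acts as $t_1^j(\hbar\partial_1)^i$. Also $\hbar\partial_1\log\psi=p+O(\hbar)$ and $\psi^{-1}Y_f\psi=\mathbf w+O(\hbar)$. So the series $X_0,Y_0$ of Step 3 are the symbols of $X,Y$. By (3.1), they have type $(b,d,m)$. ∎

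## 6. Examples

### 6.1. The curves with $r=2$

The *quintic Airy* curve of [BBD] has $s=5$ and $\nu=(1,1)$. By Corollary 3.3, no initial condition gives a $\tau$-function.

No initial condition gives a descendant potential of the form (4.1) either. The only type is $(0,2,1)$, for which $Z_\chi=1$. Theorem 5.1 would force all $F_{0,n}$ to vanish, whereas the constraints give $F_{0,3}[1,1,3]=1$.

The *queer Airy* curve has $s=3$ and $\nu=(2)$. With $T^{(1)}=0$, there are exactly two integrable solutions. The value $T^{(2)}=0$ gives the Witten–Kontsevich $\tau$-function, and $T^{(2)}=-\hbar^2/16$ gives $Z=1$.

### 6.2. Known and new theories

Take $\omega_{0,1}=-z^{s-1}\mathrm dz$ and $\chi=\lambda^{bs}\Pi_d^m$. Uniqueness in Theorem 3.2 identifies the following cases.

| Type $(b,d,m)$ | Function on the plane | Partition function |
|---|---|---|
| $(0,1,r)$ | $u$ | potential of Witten's $r$-spin class |
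| $(b,1,m)$ | $u^{b+1}v^b$ | the $(r,s)$ Airy ideals of [BBCCN24] |
| $(1,r-s,1)$ | $u^{r-s+1}v$ | potential of $\Theta^{(r,s)}$ [BCGS] |
| $(0,r,1)$ | $u^r$ | $Z=1$ |

In particular, the potential of $\Theta^{(r,s)}$ for coprime $r,s$ is characterized by its $\mathcal W$-constraints and KP integrability. No intersection number is needed as an initial condition.

For $(r,s)=(7,2)$ there are four types, with $d=1,3,5,7$. The constraint $H^{(2)}_0$ gives

$$F_{1,1}[s]=\frac{r^2-1}{24}-\frac{rm\,(d^2-1)}{24\,d},$$

whose values are $2,\ \frac{11}9,\ \frac35,\ 0$. The theory with $d=3$, attached to $u^5v^2$, is not in the table. It solves the constraints for $\nu=(5,2)$ once $\chi$ is replaced by $\lambda^4\Pi_3(\lambda)=\lambda^5(\lambda^2-\hbar^2/9)$, that is, with the single shift $T^{(2)}=-\hbar^2/9$.
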